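\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage[capitalize]{cleveref}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\paren}[1]{\left(#1\right)}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PG}{PG}

\title{Sharp bounds for copies of $K_{t,t}$ in $K_{2,t+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pohoata, Tidor, and Yu proved that $\ex(n,K_{t,t},K_{2,t+1})=\Theta_t(n^2)$, and Taranchuk conjectured that the leading constant is $1/(2t(t-1))$. We prove this conjecture for $t=3$, and we prove it up to an absolute constant factor for every $t$. More precisely, we show that
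\[
\ex(n,K_{t,t},K_{2,t+1})=\Theta_\eps(n^2/t^2)
\]
for all $t\geq2$ and $n\geq(1+\eps)t^3$. The threshold $t^3$ is sharp: for $2t\leq n\leq(1-\eps)t^3$ the order of magnitude is $n/t+n^2/t^3$.
\end{abstract}

\maketitle

\section{Introduction}

The generalized Tur\'an number $\ex(n,H,F)$, whose general study began with Alon and Shikhelman~\cite{AS16}, is the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can have. Pohoata, Tidor, and Yu~\cite{PTY26} settled a question of Spiro by proving that $\ex(n,K_{t,t},K_{2,t+1})=\Theta_t(n^2)$ for each fixed $t\geq3$. Their construction gives the leading constant $(2t\cdot t!)^{-2}$. Taranchuk~\cite{Tar26} conjectured that the truth is much larger, namely that for fixed $t$,
\begin{equation}\label{eq:conj}
\ex(n,K_{t,t},K_{2,t+1})=(1+o(1))\frac{n^2}{2t(t-1)}.
\end{equation}

We determine the order of magnitude as a function of both $n$ and $t$, apart from a window around $n=t^3$ across which it jumps by a factor of order $t$.

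\begin{theorem}\label{thm:main}
Let $0<\eps<1$. For all integers $t\geq2$ and $n\geq2t$,
\[
\ex(n,K_{t,t},K_{2,t+1})=
\begin{cases}
\Theta_\eps\paren{n^2/t^2}&\text{if }n\geq(1+\eps)t^3,\\[2pt]
\Theta_\eps\paren{n/t+n^2/t^3}&\text{if }n\leq(1-\eps)t^3.
\end{cases}
\]
The implied constants depend only on $\eps$.
\end{theorem}

In particular, \eqref{eq:conj} holds for every $t$ up to a factor that does not depend on $t$. For $t=3$ we prove the conjecture itself.

\begin{theorem}\label{thm:three}
As $n\to\infty$,
\[
\ex(n,K_{3,3},K_{2,4})=\paren{\frac1{12}+o(1)}n^2.
\]
\end{theorem}

We do not settle \eqref{eq:conj} for $t\geq4$. The next result records the constants that our method gives. Its second part comes close to \eqref{eq:conj}, for infinitely many $n$, whenever $t$ is divisible by a large power of $2$.

\begin{theorem}\label{thm:constants}
Fix $t\geq2$, and let $c=1/128$ if $t$ is even and $c=1/4608$ if $t$ is odd. Then, as $n\to\infty$,
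\[
\ex(n,K_{t,t},K_{2,t+1})\geq(c-o(1))\frac{n^2}{t^2}.
\]
If $2^v\mid t$ for some $v\geq3$, then along the sequence $n=t\cdot4^e$ one may take $c=\frac12(1-2^{2-v})$.
\end{theorem}

The closest earlier result is due to Taranchuk~\cite{Tar26}, who proved \eqref{eq:conj} when $t$ is a prime power and $n$ runs through the odd powers of $t$. For prime powers $t$ and general $n$, he deduced the lower bound $(1-o(1))n^2/(2t^5(t-1))$. The case $t=2$ of \eqref{eq:conj} follows from F\"uredi's extremal $K_{2,3}$-free graphs~\cite{Fur96}. As far as we know, \eqref{eq:conj} was not known in full for any $t\geq3$, and for general $t$ no lower bound with polynomial dependence on $t$ was available. In another direction, Janzer, Longbrake, and Yepremyan~\cite{JLY26} proved, independently of \cite{PTY26}, that $\ex(n,K_{a,b},K_{s,t})$ has order $n^s$ when $s\in\{2,3\}$, $s<a\leq b$, and $t$ is a sufficiently large constant. See \cite{HHW26,WYZ26} for further work on the case $s=3$.

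Let us recall the upper bound from \cite{PTY26,Tar26}. We call the two parts of a copy of $K_{t,t}$ its \emph{sides}. If $V,W$ are the sides of a copy in a $K_{2,t+1}$-free graph, then any two vertices of $V$ have common neighborhood exactly $W$, and vice versa. So a pair of vertices lies in a side of at most one copy. Each copy uses $t(t-1)$ pairs, and therefore
\begin{equation}\label{eq:upper}
\ex(n,K_{t,t},K_{2,t+1})\leq\frac{n(n-1)}{2t(t-1)}\leq\frac{n^2}{t^2}.
\end{equation}

The graphs that we use above the threshold are point-plane incidence graphs in three dimensions, like those of \cite{PTY26}, which were in turn inspired by Milojevi\'c, Sudakov, and Tomon~\cite{MST24}. The point set in \cite{PTY26} is a random surface of degree $t$. Only about a $1/t!$ fraction of the lines meet such a surface in $t$ points, and this is the source of the factorial loss. We take instead a cylinder over a planar set. In characteristic $2$ there are large families of conics whose intersections with a line are strongly correlated; these are the families behind Denniston's maximal arcs~\cite{Den69}. A Denniston arc handles the case where $t$ is a power of $2$. We reach all even $t$ by superimposing several arcs, and all odd $t$ by adding one random cubic curve.

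\cref{thm:three} needs a different graph. Following F\"uredi~\cite{Fur96}, we take the quotient of a projective plane by a small group of collineations. F\"uredi's group fixes a line pointwise, and for $t=3$ his graph contains no $K_{3,3}$ at all~\cite[Appendix A]{PTY26}. We use a collineation of order $3$ with three distinct eigenvalues. With this change, almost every pair of vertices lies in a side of a $K_{3,3}$.

\section{Incidence graphs from planar evasive sets}
\label{sec:graphs}

Call a set $A\subseteq\F_q^2$ \emph{$t$-evasive} if no line contains more than $t$ of its points. A line containing exactly $t$ points of $A$ is a \emph{$t$-secant}. The lines of $\F_q^2$ fall into $q+1$ parallel classes, which we call \emph{directions}. The next two propositions supply the sets that we need. They are proved in \cref{sec:sets}.

\begin{proposition}\label{prop:even}
Let $t\geq2$.
\begin{enumerate}
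\item[(a)] If $q\geq32t$ is a power of $4$, then $\F_q^2$ contains a $t$-evasive set with at least $q^2/30$ $t$-secants.
\item[(b)] Let $m$ be the even number in $\{t,t-3\}$, with binary expansion $m=\sum_{a\in I}2^a$. Put $\delta_t=\prod_{a\in I}(1-2^{-a})$ if $t$ is even, and $\delta_t=\frac16\prod_{a\in I}(1-2^{-a})$ if $t$ is odd. If $t$ is fixed and $q\to\infty$ through powers of $2$, then $\F_q^2$ contains a $t$-evasive set with at least $(\delta_t-o(1))q^2$ $t$-secants.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:baer}
Let $p$ be a prime, let $q=p^2$, and let $p+3\leq t\leq q$. Then $\F_q^2$ contains a $t$-evasive set which has at least $t-p-1$ $t$-secants in each of $q+1-t$ directions.
\end{proposition}

We pass from sets to graphs as follows.

\begin{lemma}\label{lem:graph}
Let $t\geq2$, and let $A\subseteq\F_q^2$ be $t$-evasive. Suppose that $A$ has $L_u$ $t$-secants in direction $u$, and put $L=\sum_uL_u$. Then there is a $K_{2,t+1}$-free graph on $q|A|\leq tq^2$ vertices in which the number of copies of $K_{t,t}$ is at least
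\[
q\sum_u\binom{L_u}2\geq\frac{qL(L-q-1)}{2(q+1)}.
\]
\end{lemma}

\begin{proof}
For $z,w\in\F_q^2$ write $z\wedge w=z_1w_2-z_2w_1$. Let $G$ have vertex set $A\times\F_q$, and join distinct vertices $(z,x)$ and $(w,y)$ when
\[
x-y=z\wedge w.
\]
This relation is symmetric. The $q$ lines in one direction cover $A$, so $|A|\leq tq$.

Suppose that $(w,y)$ is a common neighbor of two distinct vertices $(z,x)$ and $(z',x')$. Then $x-x'=(z-z')\wedge w$. This forces $z\neq z'$, and it confines $w$ to a line that depends only on the two given vertices. There are at most $t$ choices for $w\in A$, and $w$ determines $y$. Hence $G$ is $K_{2,t+1}$-free.

Now let $\ell,\ell'$ be distinct parallel $t$-secants, and fix $z_0\in\ell$ and $w_0\in\ell'$. For $z\in\ell$ and $w\in\ell'$ we have $(z-z_0)\wedge(w-w_0)=0$, that is,
\[
z\wedge w=z\wedge w_0-z_0\wedge(w_0-w).
\]
Thus, for every $c\in\F_q$, the disjoint sets
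\[
\{(z,\,c+z\wedge w_0):z\in A\cap\ell\}
\qquad\text{and}\qquad
\{(w,\,c+z_0\wedge(w_0-w)):w\in A\cap\ell'\}
\]
are the sides of a copy of $K_{t,t}$. Since $t\geq2$, this copy determines $\{\ell,\ell'\}$, and then it determines $c$. We obtain $q\sum_u\binom{L_u}2$ distinct copies. The inequality in the statement follows from $\sum_uL_u^2\geq L^2/(q+1)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} for $n\geq(1+\eps)t^3$]
The upper bound is \eqref{eq:upper}. For the lower bound, it is enough to find a graph on at most $n$ vertices, because we may add isolated vertices.

Suppose first that $n\geq2^{14}t^3$. Let $q$ be the largest power of $4$ with $tq^2\leq n$. Then $q^2>n/(16t)$, so $q>32t\geq64$. \cref{prop:even}(a) gives a set with $L\geq q^2/30\geq2(q+1)$. By \cref{lem:graph},
\[
\ex(n,K_{t,t},K_{2,t+1})\geq\frac{L^2}5\geq\frac{q^4}{4500}\geq\frac{1}{256\cdot4500}\cdot\frac{n^2}{t^2}.
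\]

Now suppose that $(1+\eps)t^3\leq n<2^{14}t^3$, so that we need $\Omega_\eps(t^4)$ copies. If $t$ is bounded in terms of $\eps$, a single copy suffices. If $t$ is large in terms of $\eps$, the prime number theorem gives a prime $p$ such that $q=p^2$ satisfies
\[
(1+\eps/4)t\leq q\leq(1+\eps/3)t.
\]
Then $tq^2\leq(1+\eps)t^3\leq n$ and $p\leq\sqrt{2t}$. By \cref{prop:baer,lem:graph},
\[
\ex(n,K_{t,t},K_{2,t+1})\geq q(q+1-t)\binom{t-p-1}2\geq t\cdot\frac{\eps t}4\cdot\frac{t^2}4=\frac{\eps t^4}{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:constants}]
For $q$ a large power of $2$, \cref{prop:even}(b) and \cref{lem:graph} give a $K_{2,t+1}$-free graph $G_q$ on at most $tq^2$ vertices with at least $(\delta_t^2/2-o(1))q^4$ copies of $K_{t,t}$. If $2^v\mid t$ with $v\geq3$, then $\delta_t\geq1-\sum_{a\geq v}2^{-a}=1-2^{1-v}$. So $\delta_t^2\geq1-2^{2-v}$, which proves the second assertion.

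For general $n$, choose a power $q$ of $2$ and $j\in\{1,2,3\}$ with $jtq^2\leq n<(j+1)tq^2$. In the disjoint union of $j$ copies of $G_q$, the number of copies of $K_{t,t}$ is at least
\[
\frac{j}{(j+1)^2}\paren{\frac{\delta_t^2}2-o(1)}\frac{n^2}{t^2}\geq\paren{\frac{3\delta_t^2}{32}-o(1)}\frac{n^2}{t^2}.
\]
Finally, $\prod_{a\geq1}(1-2^{-a})=0.28878\ldots>1/\sqrt{12}$. Hence $\delta_t^2>1/12$ for even $t$ and $\delta_t^2>1/432$ for odd $t$, which gives the stated values of $c$.
\end{proof}

\section{Evasive sets via conics and subplanes}
\label{sec:sets}

For $q$ a power of $2$, let $\Tr\colon\F_q\to\F_2$ be the absolute trace. Given an additive subgroup $U\leq\F_q$, put
\[
U^\perp=\{\kappa\in\F_q:\Tr(h\kappa)=0\text{ for all }h\in U\}.
\]
The trace form is nondegenerate, so $|U^\perp|=q/|U|$.

The case $s=1$ of part (i) below is Denniston's construction~\cite{Den69} with one point removed. We describe it using norms, as in \cite{AH20}. Combining several subgroups that meet only in $0$ is a device familiar from the codes of Solomon and Stiffler~\cite{SS65}. Part (ii) uses a random polynomial as in \cite{PTY26}, but only one of degree $3$.

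\begin{lemma}\label{lem:conics}
Let $q$ be a power of $2$, let $s\geq0$, and let $U_1,\ldots,U_s$ be nonzero additive subgroups of $\F_q$, any two of which meet only in $0$. Suppose that $m=\sum_i|U_i|$ is at most $q$. Let $\delta$ be the proportion of elements of $\F_q$ that lie in no $U_i^\perp$. Then $\F_q^2$ contains
\begin{enumerate}
\item[(i)] an $m$-evasive set with at least $\delta q(q+1)$ $m$-secants, and
\item[(ii)] an $(m+3)$-evasive set with at least $\delta q^2\cdot\binom{q-m}3q^{-3}$ $(m+3)$-secants.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s=0$, take the empty set. Otherwise identify $\F_q^2$ with $\F_{q^2}$, and write $T(z)=z+z^q$ and $\Nm(z)=z^{q+1}$ for the trace and norm to $\F_q$. The sets
\[
A_i=\{z\in\F_{q^2}:\Nm(z)\in U_i\setminus\{0\}\}
\]
are pairwise disjoint. Let $A$ be their union.

Consider a line $\F_qz$ through the origin. We have $\Nm(\lambda z)=\lambda^2\Nm(z)$ for $\lambda\in\F_q$, and squaring permutes $\F_q$. So the norm takes each value exactly once on this line, and the line contains $m-s$ points of $A$.

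Every other line equals $\ell_c=\{z:T(cz)=1\}$ for a unique $c\in\F_{q^2}^\times$. Put $\kappa=\Nm(c)$, and let $h\in\F_q$. The substitution $w=cz$ matches the points of $\ell_c$ of norm $h$ with the elements $w$ satisfying $T(w)=1$ and $\Nm(w)=h\kappa$. Since $T$ vanishes on $\F_q$, these elements are exactly the roots of $X^2+X+h\kappa$ that lie outside $\F_q$. This quadratic is irreducible over $\F_q$ if and only if $\Tr(h\kappa)=1$. Thus $\ell_c$ has two points of norm $h$ if $\Tr(h\kappa)=1$, and none otherwise.

If $\kappa\notin U_i^\perp$, then exactly half of the elements $h\in U_i$ satisfy $\Tr(h\kappa)=1$, and all of these are nonzero. Therefore
\[
|A_i\cap\ell_c|=
\begin{cases}
|U_i|&\text{if }\kappa\notin U_i^\perp,\\
0&\text{if }\kappa\in U_i^\perp.
\end{cases}
\]
So $A$ is $m$-evasive, and $\ell_c$ is an $m$-secant whenever $\kappa$ lies in no $U_i^\perp$. There are $\delta q$ such values of $\kappa$. Each is nonzero, and hence is the norm of exactly $q+1$ elements $c$.

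(ii) Let $A$ be the set from (i). Choose coordinates in which the vertical direction is one with the fewest $m$-secants. Then at least $\delta q^2$ of the $m$-secants are not vertical. Let $\mathbf f\in\F_q[x]$ be a uniformly random monic cubic, and set
\[
\mathbf A=A\cup\{(x,\mathbf f(x)):x\in\F_q\}.
\]
The graph of $\mathbf f$ has at most three points on each line, so $\mathbf A$ is always $(m+3)$-evasive.

Fix an $m$-secant $\ell$ of $A$ with equation $y=\alpha x+\beta$. The polynomial $\mathbf f(x)-\alpha x-\beta$ is uniform among the $q^3$ monic cubics. Exactly $\binom{q-m}3$ of these have three distinct roots in $\F_q$, none of which is the first coordinate of a point of $A\cap\ell$. For each such outcome, $|\mathbf A\cap\ell|=m+3$. Linearity of expectation shows that some choice of $\mathbf f$ gives the required number of $(m+3)$-secants.
\end{proof}

\begin{proof}[Proof of \cref{prop:even}]
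In both parts, let $m\geq0$ be the even number in $\{t,t-3\}$. We choose subgroups whose orders sum to $m$, and then apply part (i) of \cref{lem:conics} if $t$ is even and part (ii) if $t$ is odd.

(a) Write $q=Q^2$ with $Q=2^f\geq8$. Since $m$ is even, we may write
\[
m=kQ+\sum_{a\in J}2^a,\qquad J\subseteq\{1,\ldots,f-1\}.
\]
Here $k\leq m/Q\leq Q/32$ and $|J|\leq Q/2$, so $s=k+|J|\leq Q$. The field $\F_q$ has $Q+1$ one-dimensional $\F_Q$-subspaces, any two of which meet only in $0$. Take $k$ of them, and inside $|J|$ further ones take additive subgroups of the orders $2^a$ for $a\in J$. Call the resulting groups $U_1,\ldots,U_s$, where $U_1$ has the smallest order.

We claim that $\delta\geq15/64$. This is clear if $s=0$, so assume $s\geq1$, and let $\kappa\in\F_q$ be uniformly random. For $i\geq2$, the group $U_1^\perp\cap U_i^\perp=(U_1+U_i)^\perp$ has index $|U_1||U_i|$. Hence the events $\kappa\in U_1^\perp$ and $\kappa\in U_i^\perp$ are independent. A union bound conditional on $\kappa\notin U_1^\perp$ gives
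\[
\delta\geq\paren{1-\frac1{|U_1|}}\paren{1-\sum_{i\geq2}\frac1{|U_i|}}.
\]
The groups of order $Q$ contribute at most $k/Q\leq1/32$ to the last sum. The remaining groups among $U_2,\ldots,U_s$ have distinct orders, all at least $4$, so they contribute at most $1/2$. Thus $\delta\geq\frac12\cdot\frac{15}{32}$, as claimed.

This finishes the proof for even $t$. For odd $t$ we have $q-m-2\geq q-t\geq31q/32$, so the number of $t$-secants is at least
\[
\frac{15}{64}\cdot\frac16\paren{\frac{31}{32}}^3q^2>\frac{q^2}{30}.
\]

(b) For large $q$, we can choose $\F_2$-subspaces $U_a\leq\F_q$ of dimension $a$, one for each $a\in I$, whose sum is direct. The events $\kappa\in U_a^\perp$ are then mutually independent, so $\delta=\prod_{a\in I}(1-2^{-a})$. It remains to note that $\binom{q-m}3q^{-3}\to1/6$.
\end{proof}

To come close to the threshold $n=t^3$, we need a field whose order is only slightly larger than $t$. For this we use the complement of a union of Baer subplanes, a standard source of sets with bounded line intersections (see \cite{Hir98}).

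Recall that a Baer subplane of the projective plane $\PG(2,p^2)$ is a subplane of order $p$. Each line of $\PG(2,p^2)$ meets it in either $1$ or $p+1$ points, and in the second case we say that the line \emph{belongs} to the subplane. By a theorem of Bruck~\cite{Bru60} (see also \cite[Chapter 4]{Hir98}), the points of $\PG(2,p^2)$ can be partitioned into $p^2-p+1$ Baer subplanes.

\begin{proof}[Proof of \cref{prop:baer}]
Put $s=q+1-t$, so that $1\leq s\leq p^2-p+1$. Let $B$ be the union of disjoint Baer subplanes $\Pi_1,\ldots,\Pi_s$ of $\PG(2,q)$. Regard $\F_q^2$ as the complement of a line at infinity, and let $A=\F_q^2\setminus B$. Every projective line contains at least $s$ points of $B$, so $A$ is $t$-evasive.

The line at infinity also contains at least $s$ points of $B$. Let $P$ be one of them, say $P\in\Pi_1$. Exactly $p+1$ lines through $P$ belong to $\Pi_1$. For $i\geq2$, at most one line through $P$ belongs to $\Pi_i$, because two such lines would meet in a point of $\Pi_i$. So among the $q$ affine lines in direction $P$, at least
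\[
q-(p+1)-(s-1)=t-p-1
\]
belong to none of the subplanes. The projective closure of such a line has exactly $s$ points in $B$, and one of them is $P$. Its other $t$ points all lie in $A$.
\end{proof}

\section{Below the threshold}
\label{sec:below}

When $n\leq(1-\eps)t^3$, many vertices of each $K_{t,t}$ have degree well below $t^2$. The neighborhood of such a vertex has room for only a few sides, by the usual Cauchy--Schwarz bound for sets with small pairwise intersections.

\begin{proof}[Proof of \cref{thm:main} for $n\leq(1-\eps)t^3$]
We begin with the upper bound. If $t<2/\eps$, then \eqref{eq:upper} is already at most $(2/\eps)n^2/t^3$. So assume that $t\geq2/\eps$, and put
\[
D=t+n/t\leq(1-\eps/2)t^2.
\]
Let $G$ be a $K_{2,t+1}$-free graph on $n$ vertices. Call a vertex \emph{light} if its degree is at most $(1+\eps/4)D$. In particular, a light vertex has degree at most $(1-\eps/4)t^2$.

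Let $V,W$ be the sides of a copy of $K_{t,t}$. A vertex outside $W$ has at most one neighbor in $V$, so the degrees of the vertices of $V$ sum to at most $t^2+n=tD$. It follows that $V$ contains at least $t-t/(1+\eps/4)\geq\eps t/5$ light vertices. The same holds for $W$.

Next, suppose that a light vertex $v$ of degree $d$ lies in $m\geq1$ copies of $K_{t,t}$. The sides $W_1,\ldots,W_m$ opposite to $v$ are contained in $N(v)$, and any two of them share at most one vertex. By the Cauchy--Schwarz inequality,
\[
(mt)^2\leq d\sum_{i,j}|W_i\cap W_j|\leq d(mt+m^2).
\]
Hence $m\leq dt/(t^2-d)\leq4d/(\eps t)\leq5D/(\eps t)$. Counting incidences between copies and light vertices, we conclude that the number of copies is at most
\[
n\cdot\frac{5D}{\eps t}\cdot\frac5{2\eps t}=\frac{25}{2\eps^2}\paren{\frac nt+\frac{n^2}{t^3}}.
\]

We turn to the lower bound. A disjoint union of bicliques gives $\lfloor n/(2t)\rfloor\geq n/(4t)$ copies, which is enough when $n<4t^2$. Suppose that $4t^2\leq n\leq t^3$. Choose a prime $p\in[t,2t]$, and put $r=\lfloor n/(2tp)\rfloor$. Then $1\leq r\leq t$ and $r\geq n/(4tp)$. Fix sets $R,\Lambda\subseteq\F_p$ with $|R|=r$ and $|\Lambda|=t$. Take two disjoint copies of $R\times\Lambda\times\F_p$, and join $(i,a,b)$ in the first to $(j,c,d)$ in the second when
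\[
aj+b=ci+d.
\]
This bipartite graph has $2rtp\leq n$ vertices.

Consider the common neighbors $(j,c,d)$ of distinct vertices $(i,a,b)$ and $(i',a',b')$ of the first part. If $i\neq i'$, then $j$ determines $(c,d)$, so there are at most $r\leq t$ of them. If $i=i'$, then $aj+b=a'j+b'$, which leaves at most one value of $j$. As $j$ and $c$ determine $d$, there are again at most $t$ common neighbors. The two parts play symmetric roles, so the graph is $K_{2,t+1}$-free.

For $i,j\in R$ and $h\in\F_p$, the sets $\{(i,a,h-aj):a\in\Lambda\}$ and $\{(j,c,h-ci):c\in\Lambda\}$, taken in the first and second parts respectively, are the sides of a copy of $K_{t,t}$. These copies are distinct, and their number is
\[
r^2p\geq\frac{n^2}{16t^2p}\geq\frac{n^2}{32t^3}.
\]
Since $n/t\leq n^2/t^3$ in this range, the proof is complete.
\end{proof}

\section{\texorpdfstring{Copies of $K_{3,3}$ in a quotient of the projective plane}{Copies of K33 in a quotient of the projective plane}}
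\label{sec:three}

The identity behind \cref{thm:three} is an algebraic form of the classical fact that two concentric equilateral triangles are in perspective in three ways. It is also the chord formula on a cubic in Hesse form. We verify what we need directly.

\begin{proof}[Proof of \cref{thm:three}]
The upper bound is \eqref{eq:upper}. For the lower bound, let $q\equiv1\pmod3$ be a prime, and let $\omega\in\F_q$ be a primitive cube root of unity. Index the coordinates of $\F_q^3$ by $\Z/3\Z$, and define
\[
g(v_0,v_1,v_2)=(v_0,\omega v_1,\omega^2v_2).
\]
The group $\Gamma=\{\lambda g^k:\lambda\in\F_q^\times,\ k\in\Z/3\Z\}$ has order $3(q-1)$ and acts freely on $(\F_q^\times)^3$. The vertices of our graph $G$ are the $n_q=(q-1)^2/3$ orbits $[v]$ of this action. Distinct orbits $[v]$ and $[w]$ are adjacent if
\[
v\cdot g^kw=0\qquad\text{for some }k\in\Z/3\Z.
\]
Since $gv\cdot w=v\cdot gw$, this condition is symmetric and does not depend on the representatives.

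Let $[x]\neq[x']$. Any common neighbor has a representative $y$ with $y\cdot x=0$ and $y\cdot g^kx'=0$ for some $k$. The vectors $x$ and $g^kx'$ are linearly independent, so $k$ determines $y$ up to a scalar. Thus there are at most three common neighbors, and $G$ is $K_{2,4}$-free.

We now show that almost every pair of vertices lies in a side of a $K_{3,3}$. Given $x,x'\in\F_q^3$, define $a,b\in\F_q^3$ by $a_i=x_{i+1}x'_{i+2}$ and $b_i=x_{i+2}x'_{i+1}$. With the usual cross product $(v\times w)_i=v_{i+1}w_{i+2}-v_{i+2}w_{i+1}$, put
\[
y^{(k)}=g^kx\times g^{-k}x'\quad(k\in\Z/3\Z),\qquad z=a\times b.
\]
Expanding these products gives
\begin{align}
y^{(k)}_i&=\omega^{-k}x_{i+1}x'_{i+2}-\omega^kx_{i+2}x'_{i+1},\label{eq:y}\\
z_i&=x_{i+1}x_{i+2}(x'_i)^2-x_i^2x'_{i+1}x'_{i+2}.\label{eq:z}
\end{align}
By \eqref{eq:y}, we have $y^{(k)}=\omega^{-k}a-\omega^kb$. Hence, for every $k$,
\[
y^{(k)}\cdot g^kx=y^{(k)}\cdot g^{-k}x'=y^{(k)}\cdot z=0.
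\]
Call $(x,x')$ \emph{good} if the six vectors $x,x',z,y^{(0)},y^{(1)},y^{(2)}$ lie in $(\F_q^\times)^3$ and represent six distinct orbits. For a good pair, $\{[x],[x'],[z]\}$ and $\{[y^{(0)}],[y^{(1)}],[y^{(2)}]\}$ are the sides of a copy of $K_{3,3}$.

To count good pairs, regard the $18$ coordinates of these six vectors as polynomials over $\F_q$ in the variables $x_i,x'_i$. Each polynomial in \eqref{eq:y} and \eqref{eq:z} is a combination of two coprime monomials and has degree one in $x_{i+1}$, so it is irreducible. No two of the $18$ polynomials are proportional. Indeed, two of them involve the same monomials only if they are $y^{(k)}_i$ and $y^{(k')}_i$ for some $i$, and then the coefficient ratios $-\omega^{2k}$ and $-\omega^{2k'}$ differ. By unique factorization,
\[
v_0^3w_1^3-v_1^3w_0^3
\]
is a nonzero polynomial for any two $v,w$ of the six vectors.

Let $P$ be the product of these $15$ polynomials and the $18$ coordinates. Since $(v_1/v_0)^3$ is constant on each orbit of $\Gamma$, every pair with $P(x,x')\neq0$ is good. The polynomial $P$ is nonzero and its degree is bounded by an absolute constant. By the Schwartz--Zippel lemma, there are $q^6-O(q^5)$ good pairs.

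An ordered pair of vertices has $9(q-1)^2$ pairs of representatives, and the two sides of a $K_{3,3}$ contain $12$ ordered pairs in total. So the number of copies of $K_{3,3}$ in $G$ is at least
\[
\frac{q^6-O(q^5)}{108(q-1)^2}=\frac{n_q^2}{12}-O(n_q^{3/2}).
\]
Given $n$, take the largest prime $q\equiv1\pmod3$ with $n_q\leq n$. The prime number theorem for arithmetic progressions gives $n_q=(1-o(1))n$, and adding isolated vertices finishes the proof.
\end{proof}

\section{Concluding remarks}

\cref{thm:main} also gives the correct dependence on all parameters for smaller bicliques. For $2\leq a\leq b\leq t$ and $n\geq(1+\eps)t^3$, we have
\[
\ex(n,K_{a,b},K_{2,t+1})=\Theta_\eps\paren{\binom ta\binom tb\frac{n^2}{t^2}}.
\]
For the lower bound, each $K_{t,t}$ contains at least $\binom ta\binom tb$ copies of $K_{a,b}$, and in a $K_{2,t+1}$-free graph no $K_{a,b}$ lies in two copies of $K_{t,t}$. For the upper bound, choose two vertices of the part of size $a$, then the part of size $b$, and then the remaining $a-2$ vertices. This gives at most
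\[
\binom n2\binom tb\binom{t-2}{a-2}\Big/\binom a2=\binom n2\binom ta\binom tb\Big/\binom t2
\]
copies.

Taranchuk's conjecture \eqref{eq:conj} remains open for $t\geq4$, and \cref{lem:graph} alone cannot prove it. Indeed, $L_u\leq|A|/t$ in every direction, so the lemma produces at most $(1+1/q)n^2/(2t^2)$ copies on $n=q|A|$ vertices. The missing factor $t/(t-1)$ tends to $1$, however, and \cref{prop:even}(b) loses little when $t$ is divisible by a large power of $2$. Our largest loss occurs for odd $t$, which suggests the following problem.

\begin{question}
Let $\eta>0$, and let $t$ be sufficiently large in terms of $\eta$. Are there infinitely many prime powers $q$ for which $\F_q^2$ contains a $t$-evasive set with at least $(1-\eta)q^2$ $t$-secants?
\end{question}

By \cref{lem:graph}, a positive answer would show that for every large $t$, the first bound in \eqref{eq:upper} is attained up to a factor $1-O(\eta)$ for infinitely many $n$.

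\begin{thebibliography}{99}

\bibitem{AH20}
K. Abdukhalikov and D. Ho, \emph{Extended cyclic codes, maximal arcs and ovoids}, arXiv:2012.09399.

\bibitem{AS16}
N. Alon and C. Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

\bibitem{Bru60}
R. H. Bruck, \emph{Quadratic extensions of cyclic planes}, Proc. Sympos. Appl. Math. \textbf{10} (1960), 15--44.

\bibitem{Den69}
R. H. F. Denniston, \emph{Some maximal arcs in finite projective planes}, J. Combin. Theory \textbf{6} (1969), 317--319.

\bibitem{Fur96}
Z. F\"uredi, \emph{New asymptotics for bipartite Tur\'an numbers}, J. Combin. Theory Ser. A \textbf{75} (1996), 141--144.

\bibitem{Hir98}
J. W. P. Hirschfeld, \emph{Projective geometries over finite fields}, 2nd ed., Oxford University Press, 1998.

\bibitem{HHW26}
J. Hou, C. Hu, and H. Wang, \emph{Explicit thresholds in a generalized Tur\'an problem for $K_{3,t}$-free graphs}, arXiv:2606.19217.

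\bibitem{JLY26}
O. Janzer, S. Longbrake, and L. Yepremyan, \emph{On the generalized Tur\'an number of complete bipartite graphs}, arXiv:2606.09801.

\bibitem{MST24}
A. Milojevi\'c, B. Sudakov, and I. Tomon, \emph{Incidence bounds via extremal graph theory}, preprint, 2024.

\bibitem{PTY26}
C. Pohoata, J. Tidor, and H.-H. H. Yu, \emph{$K_{2,t+1}$-free graphs with many copies of $K_{t,t}$}, arXiv:2605.25905.

\bibitem{SS65}
G. Solomon and J. J. Stiffler, \emph{Algebraically punctured cyclic codes}, Information and Control \textbf{8} (1965), 170--179.

\bibitem{Tar26}
V. Taranchuk, \emph{$K_{2,t+1}$-free graphs containing an optimal number of $K_{t,t}$'s}, arXiv:2606.02855.

\bibitem{WYZ26}
J. Wang, Z. Yang, and J. Zhou, \emph{On the generalized Tur\'an number of the complete bipartite graph $K_{3,b+1}$}, arXiv:2607.01680.

\end{thebibliography}

\end{document}
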